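\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,hmargin=26mm,vmargin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}_m(\R)}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Projections without gaps]{Macroscopic projections without gaps and a Kakeya theorem for self-similar sets}
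\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a set of integers with restricted digits, of any dimension $\beta>0$, and let $A\subset\N$ be any set of full dimension in short intervals. We prove that the gaps of $A+t\Lambda$ tend to zero for all $t>0$ outside a set of Hausdorff dimension at most $1-\beta$. This bound is sharp. In particular, outside such a set of $t$, every large integer has the form $p+\lfloor tv\rfloor$ with $p$ prime and $v\in\Lambda$. A version for projections from $\R^{2m}$ to $m$-planes is also proved. The results follow from a Kakeya maximal inequality for digit measures that gains derivatives. The same inequality shows that if $F\subset\R$ is self-similar and $E$ contains a translate of $tF$ for every $t$ in a Borel set $S$, then $\hdim E\ge\min\{1,\hdim S+\hdim F\}$, and $E$ has positive measure when the sum exceeds one. Thus no null set contains a copy of the middle-third Cantor set of every size.
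\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A typical projection of a large set is large, but it need not cover anything completely. By the theorems of Marstrand and Mattila \cite{Marstrand,Mattila}, a Borel set in $\R^d$ of dimension $s>m$ projects to a set of positive measure on almost every $m$-plane. Falconer \cite{Falconer} showed that the exceptional planes have dimension at most $m(d-m)-(s-m)$. Interior points are harder to obtain. The general theorem of Peres and Schlag \cite{PS} requires $s>2m$, so it says nothing when $d=2m$. For sums of two subsets of the line, the known results on interior, such as that of Moreira and Yoccoz \cite{MY}, use the structure of both summands.

The large-scale theory begins with the macroscopic dimensions of Barlow and Taylor \cite{BT}. Projection theorems for unbounded sets were proved by Lima and Moreira \cite{LM}, Glasscock \cite{Glasscock}, and Daw and Seuret \cite{DS}. Li and Xi \cite{LX} treated a whole spectrum of macroscopic dimensions, with discrete digit Moran sets and arithmetic sumsets as principal examples. In particular, they showed that a typical sumset $A+t\Lambda$ of regular sets has dimension one when the dimensions of the summands add up to more than one.

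These theorems measure the size of the sumset. They do not decide whether it comes close to \emph{every} large number, which is the usual question in additive number theory. The answer can be negative even for two sets of positive density; see Example~\ref{ex:dense}. We show that it is positive when one summand is a digit set, however thin, and the other is nearly full-dimensional. Nothing is assumed about the second summand except a lower bound on its size.

We use the digit sets of \cite[Section 5.2]{LX}, with a spanning condition. Fix $m\ge1$, integers $2\le b_j\le b^*$, and sets $D_j\subset\{0,\ldots,b_j-1\}^m$, none of which lies in an affine hyperplane. For $m=1$ this means $\#D_j\ge2$. Put $R_0=Q_0=1$ and
\[
 R_k=\prod_{j=1}^k b_j,\qquad Q_k=\prod_{j=1}^k\#D_j,\qquad
 \Lambda_k=\Big\{\sum_{j=1}^kR_{j-1}d_j:\ d_j\in D_j\Big\}.
\]
We call $\Lambda=\bigcup_{k\ge1}\Lambda_k$ a \emph{digit set with exponent} $\beta>0$ if there is $c>0$ such that
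\begin{equation}\label{eq:exponent}
 Q_k/Q_l\ge c\,(R_k/R_l)^\beta\qquad(0\le l\le k).
\end{equation}
This forces $\beta\le m$, and it always holds for $\beta=\log2/\log b^*$. If $b_j=b$ and $D_j=D$ for all $j$, it holds for $\beta=\log\#D/\log b$, the macroscopic Hausdorff dimension of $\Lambda$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\Z^m$ be a digit set with exponent $\beta$, and let $0<\theta,\tau<1$. There is $\kappa>0$ with the following property. Suppose that $A\subset\Z^m$ satisfies
\begin{equation}\label{eq:dense}
 \#\big(A\cap B(x,|x|^\theta)\big)\ge|x|^{m\theta-\kappa}
 \quad\text{whenever $|x|$ is large.}
\end{equation}
Then, for all $T\in\GL$ outside a set of Hausdorff dimension at most $m^2-\beta+\tau$, and for every $y\in\R^m$ with $|y|\ge y_0(T)$, there are $a\in A$ and $v\in\Lambda$ with
\begin{equation}\label{eq:conclusion}
 |y-a-Tv|\le|y|^{-\kappa},\qquad |Tv|\le|y|/2.
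\end{equation}
\end{theorem}

This is a projection theorem for $A\times\Lambda\subset\R^{2m}$. Almost every $V\in G(2m,m)$ is the orthogonal complement of the kernel of a map $(a,v)\mapsto a+Tv$ with $T\in\GL$, and $P_V$ is this map followed by a linear isomorphism. Take $\tau<\beta$. For almost every $V$, every distant point of $V$ is then polynomially close to the projection of a point of $A\times\Lambda$ of comparable norm.

\begin{corollary}\label{cor:gaps}
Let $\Lambda\subset\Z$ be a digit set with exponent $\beta$. Let $A\subset\N$ satisfy $\#(A\cap[x,x+x^\theta])=x^{\theta-o(1)}$ for some $0<\theta<1$. Then
\[
 \hdim\big\{t>0:\ \dist(y,A+t\Lambda)\not\to0\text{ as }y\to+\infty\big\}\le1-\beta.
\]
\end{corollary}

The number $1-\beta$ is Falconer's bound for a planar set of dimension $1+\beta$, although the conclusion is much stronger than positive density. Example~\ref{ex:sharp} shows that it cannot be lowered.

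The corollary applies to the primes. This gives a binary theorem of Goldbach type in which one summand has arbitrarily small dimension.

\begin{corollary}\label{cor:primes}
Let $\Lambda\subset\Z$ be a digit set with exponent $\beta$. For all $t>0$ outside a set of Hausdorff dimension at most $1-\beta$, every sufficiently large integer is of the form
\[
 p+\lfloor tv\rfloor,\qquad p\text{ prime},\quad v\in\Lambda.
\]
\end{corollary}

Theorem~\ref{thm:primes} gives the asymptotic number of representations. One may take for $\Lambda$ the integers with decimal digits $0$ and $1$, and the exceptional set then has dimension less than $0.7$. For comparison, results on primes and undilated digit sets, such as Maynard's theorem \cite{Maynard}, need dimension close to one.

Our second theorem concerns bounded sets. By a self-similar set we mean the attractor of a finite family of contracting similarities, containing more than one point. No separation condition is imposed.

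\begin{theorem}\label{thm:kakeya}
Let $F\subset\R$ be a self-similar set and $\beta=\hdim F$.
\begin{enumerate}
\item Let $S\subset\R\setminus\{0\}$ be a nonempty Borel set, and let $E\subset\R$ contain a translate of $tF$ for every $t\in S$. Then
\[
 \hdim E\ge\min\{1,\hdim S+\beta\}.
\]
If $\hdim S+\beta>1$, then $E$ has positive outer Lebesgue measure.
\item For every $\tau>0$ there is $\delta>0$ such that, if $A\subset\R$ is Borel and $\hdim A>1-\delta$, then $A+tF$ contains an interval for all $t$ outside a set of dimension at most $1-\beta+\tau$. If $\hdim A=1$, the exceptional set has dimension at most $1-\beta$.
\end{enumerate}
\end{theorem}

The bound in (1) is attained for every $S$ and $F$ by the product set $E=S\cdot F$, since the box dimension of $F$ is $\beta$. It is an analogue of Wolff's theorem on sets containing a circle of every radius \cite{Wolff}. Unions of scaled Cantor sets are surveyed by Keleti \cite{Keleti}, mainly with prescribed centres in place of prescribed scales. In the setting of (1), Hochman \cite{Hochman} proved $\hdim E>\beta$ when $F$ is porous and $\hdim S>0$. The projection theorem of Ren and Wang \cite{RW} gives $\hdim E\ge(1+\beta)/2$ when $S$ is an interval. For prescribed centres, positive measure was obtained by {\L}aba and Pramanik \cite{LP} for specially constructed random Cantor sets.

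Both theorems follow from one maximal inequality, Theorem~\ref{thm:maximal}. We split the digits into a very sparse set and its complement. For $f$ of frequency $N$ on the line, averaging over the sparse digits decreases the $q$th moment in the translation and the dilation by a factor $N^{-1+\eps}$, when $q$ is large. Taking the supremum over translations would normally cost a factor $N$, which is slightly too much. Averaging over the remaining digits reduces this cost to $N^{1-\beta+\eps}$.

The moment estimate adapts the iteration of Pramanik and Seeger \cite{PrS}, which {\L}aba \cite{Laba} used for maximal operators on $\Lambda(p)$ Cantor sets. We replace the $\Lambda(p)$ property by the flattening of high convolution powers, which goes back to Kaufman \cite{Kaufman}. Splitting a self-similar measure into convolution factors is an idea of Erd\H{o}s \cite{Erdos}, and the use of one sparse and one dense factor follows Shmerkin \cite{Shmerkin}.

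The constants $\kappa$ and $\delta$ are small. We do not know whether $\hdim A+\beta>1$ suffices for $A+tF$ to have interior for almost every $t$. The method also does not identify any individual good value of $t$.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of the scale parameters, and $f\asymp g$ if both inequalities hold. Section~\ref{sec:basic} treats Moran measures and their convolution powers, and Section~\ref{sec:maximal} proves the maximal inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:applications} contains the applications to primes and self-similar sets, and the examples.

\section{Basic properties of Moran measures}\label{sec:basic}

We first fix notation and then show that a sum of many independent copies of a digit expansion is almost uniformly distributed.

\subsection{Notation and definitions}
Put $e(u)=e^{2\pi iu}$. The \emph{spectrum} of a function is the support of its Fourier transform. For a finite measure $\mu$ on a Euclidean space, write
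\[
 \mu^*(r)=\sup_x\mu(B(x,r)).
\]
Covering by smaller balls gives $\mu^*(Cr)\lesssim\mu^*(r)$ for fixed $C$. We identify $m\times m$ matrices with $\R^{m^2}$, and $T\mu$ denotes the image of $\mu$ under $T$.

Fix a Schwartz function $\psi$ on $\R^m$ whose Fourier transform is $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$. For powers of two $N$, put
\[
 P_Nf=f*\big(N^m\psi(N\,\cdot)\big),\qquad \Delta_N=P_N-P_{N/2}.
\]
These operators are uniformly bounded on every $L^q$, and $\Delta_Nf$ has spectrum in $\{N/2\le|\xi|\le2N\}$.

\begin{lemma}\label{lem:sampling}
Let $G$ be a Schwartz function on $\R^d$ with spectrum in $B(0,R)$, let $\Theta$ be a finite measure, and let $1\le q<\infty$. Then
\[
 \int|G|^q\,d\Theta\le C_{d,q}R^d\,\Theta^*(1/R)\,\|G\|_q^q.
\]
\end{lemma}
\begin{proof}
Take $\psi$ as above on $\R^d$ and put $\psi_R=R^d\psi(R\,\cdot)$. Then $G=G*\psi_R$, so H\"older's inequality gives $|G|^q\lesssim|G|^q*|\psi_R|$. Decomposing into cubes of side $1/R$ gives $\int|\psi_R(z-z')|\,d\Theta(z)\lesssim R^d\Theta^*(1/R)$ for every $z'$. Now apply Fubini's theorem.
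\end{proof}

\begin{definition}\label{def:moran}
Let $K\ge2$. A random vector $X\in\R^m$ is \emph{$K$-spread} if $|X|\le K$ and there are points $x_0,\ldots,x_m$ such that
\[
 \PP(X=x_l)\ge K^{-1}\quad(0\le l\le m),\qquad
 |\det(x_1-x_0,\ldots,x_m-x_0)|\ge K^{-1}.
\]
A probability measure is \emph{$K$-Moran at scale $\rho$} if it is the law of a sum of independent terms
\[
 \rho_1X_1+\cdots+\rho_nX_n+Y,\qquad n\ge0,
\]
where each $X_j$ is $K$-spread, $|Y|\le K\rho$, and
\[
 \rho_0=1,\qquad \rho_n=\rho,\qquad K^{-1}\le\rho_j/\rho_{j-1}\le\tfrac12.
\]
\end{definition}

\begin{lemma}\label{lem:digit}
Let $\Lambda$ be a digit set with exponent $\beta$, and let $\mu_k$ be the uniform probability measure on $R_k^{-1}\Lambda_k$. There is $K$ such that, for $0\le n\le k$ and $\rho=R_{k-n}/R_k$, the measure $\mu_k$ is $K$-Moran at scale $\rho$ and $\mu_k^*(\rho)\lesssim\rho^\beta$.
\end{lemma}
\begin{proof}
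Take $\rho_j=R_{k-j}/R_k$, let $X_j$ be uniform on $D_{k-j+1}$, and let $Y\in[0,\rho)^m$ be the contribution of the lowest $k-n$ digits. A nonzero integer determinant has modulus at least one, so the $X_j$ are $K$-spread with $K$ depending on $m$ and $b^*$. A ball of radius $\rho$ meets at most $3^m$ half-open grid cubes of side $\rho$. Each has mass at most $Q_{k-n}/Q_k$, and \eqref{eq:exponent} completes the proof.
\end{proof}

\subsection{Convolution powers}
In the next lemma it is essential that $C_0$ does not depend on $r$.

\begin{lemma}\label{lem:flat}
Let $1/r\ge2$ be an integer, $k=r^{-2}$, and $L\ge1$. Let $Z_1,\ldots,Z_L$ be independent $K$-spread vectors, and let $a_1,\ldots,a_k,a_1',\ldots,a_k'$ be independent copies of $\sum_{i=1}^Lr^iZ_i$. Then $W=\sum_{l=1}^k(a_l-a_l')$ satisfies
\[
 \sup_x\PP\big(|W-x|\le r^L\big)\le C_0^L\,r^{mL},
\]
where $C_0$ depends only on $m$ and $K$.
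\end{lemma}
\begin{proof}
All constants in this proof depend only on $m$ and $K$. Put $\Phi_i(u)=|\E\,e(u\cdot Z_i)|^{2k}$. Majorize the indicator of the unit ball by a nonnegative Schwartz function with spectrum in $[-1,1]^m$. Fourier inversion then gives
\begin{equation}\label{eq:esseen}
 \PP\big(|W-x|\le r^L\big)\lesssim r^{mL}
 \int_{[-r^{-L},r^{-L}]^m}\prod_{i=1}^L\Phi_i(r^i\zeta)\,d\zeta.
\end{equation}

Fix $i$, let $x_0,\ldots,x_m$ be the points associated with $Z_i$, and let $V$ be the matrix with rows $x_l-x_0$. Both $V$ and $V^{-1}$ have bounded norm. Let $Z_i'$ be an independent copy of $Z_i$. Since $1-\cos2\pi s\ge8\dist(s,\Z)^2$, we have
\[
 |\E\,e(u\cdot Z_i)|^2=\E\cos\big(2\pi u\cdot(Z_i-Z_i')\big)
 \le1-8K^{-2}\dist(Vu,\Z^m)^2.
\]
With $\Gamma=V^{-1}\Z^m$ and $k=r^{-2}$, it follows that
\[
 \Phi_i(u)\le\exp\big(-c\,r^{-2}\dist(u,\Gamma)^2\big).
\]
As $u$ ranges over a unit cube, only boundedly many points of $\Gamma$ can be nearest to $u$. On that cube, $\Phi_i$ is therefore bounded by a sum of boundedly many Gaussians of width comparable to $r$. If the cube is cut into $r^{-m}$ cubes $Q$ of side $r$, we obtain
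\begin{equation}\label{eq:one-step}
 \sum_Q\sup_Q\Phi_i\le C_1.
\end{equation}

Let $J_i$ be the supremum of $\int_Q\prod_{l=1}^i\Phi_l(r^l\zeta)\,d\zeta$ over axis-parallel cubes $Q$ of side $r^{-i}$, so that $J_0=1$. Cut such a cube into cubes of side $r^{-(i-1)}$, and bound the last factor by its supremum on each of them. By \eqref{eq:one-step}, $J_i\le C_1J_{i-1}$. The integral in \eqref{eq:esseen} is thus at most $2^mC_1^L$.
\end{proof}

\section{A Kakeya maximal inequality}\label{sec:maximal}

For a compactly supported probability measure $\mu$ on $\R^m$, define
\[
 \M_\mu f(T)=\|f*T\mu\|_\infty
 =\sup_{y\in\R^m}\Big|\int f(y-Tx)\,d\mu(x)\Big|.
\]
This is continuous in $T$ when $f$ is bounded and Lipschitz.

\begin{theorem}\label{thm:maximal}
Let $K\ge2$ and $0<\eps<1$. There is an even integer $q=q(m,K,\eps)$ such that the following holds for every compact $\Omega\subset\GL$. Let $\mu$ be $K$-Moran at scale $\rho$, let $\nu$ be a finite measure on $\Omega$, and let $N\ge1/\rho$. If $f$ is a Schwartz function with spectrum in $\{N/2\le|\xi|\le2N\}$, then
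\begin{equation}\label{eq:maximal}
 \int(\M_\mu f)^q\,d\nu
 \le C\rho^{-\eps}(N\rho)^m\,\mu^*(\rho)\;N^{m^2}\nu^*(1/N)\;\|f\|_q^q,
\end{equation}
where $C$ depends only on $m,K,\eps$ and $\Omega$.
\end{theorem}

For example, if $\nu$ is Lebesgue measure, $N\asymp1/\rho$ and $\mu^*(\rho)\lesssim\rho^\beta$, the right-hand side is $O(N^{-\beta+\eps}\|f\|_q^q)$.

Throughout this section, $w$ is a fixed Schwartz function on $\R^{m^2}$ with spectrum in the unit ball and $|w|\ge1$ on $\Omega$. One may take for $\widehat w$ a nonnegative bump of integral $2$ with sufficiently small support.

\subsection{The sparse digits}
\begin{proposition}\label{prop:sparse}
Let $K\ge2$ and $0<\eps<1$. Let $1/r$ be an integer that is sufficiently large in terms of $m,K,\eps$, and put $q=2r^{-2}$. Let $\mu'$ be the law of $\sum_{i=1}^Ir^iZ_i$, where $I\ge0$ and the $Z_i$ are independent and $K$-spread. If $N\ge r^{-I}$ and $f$ is as in Theorem~\ref{thm:maximal}, then
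\[
 G(y,T)=w(T)\int f(y-Tx)\,d\mu'(x)
\]
satisfies
\[
 \|G\|_{L^q(\R^m\times\R^{m^2})}^q\le C\,r^{I(m-\eps)}\|f\|_q^q,
\]
where $C$ depends only on $m,K,\eps,r$ and $w$.
\end{proposition}
\begin{proof}
We require $2C_0\le r^{-\eps}$, with $C_0$ from Lemma~\ref{lem:flat}. Put $k=r^{-2}$. Choose $L$ so that a ball of radius $20kK$ in $\R^m$ can be covered by $2^L$ unit balls, and put $\eta=r^L$. None of these numbers depends on $I$ or $N$.

A smooth partition of unity on $\{1/2\le|\xi|\le2\}$, dilated by $N$, splits $f$ into boundedly many pieces, each of $L^q$ norm $O(\|f\|_q)$. We may therefore assume that the spectrum of $f$ lies in $B(\xi_0,\eta N)$, where $N/2\le|\xi_0|\le2N$.

Let $H=\lfloor I/L\rfloor$. For $0\le h\le H$, let $\mu'_h$ be the law of $\sum_{hL<i\le I}r^iZ_i$. It is supported in $\{|x|\le K\eta^h\}$. Put
\[
 G_h(y,T)=w(T)\int f(y-Tx)\,d\mu'_h(x),
\]
so that $G_0=G$. We claim that
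\begin{equation}\label{eq:step}
 \|G_h\|_q^q\le\eta^{m-\eps}\|G_{h+1}\|_q^q\qquad(0\le h<H).
\end{equation}

Let $a=\sum_{hL<i\le(h+1)L}r^iZ_i$, so $|a|\le K\eta^h$. Then
\[
 G_h=\E\,G^a,\qquad\text{where } G^a(y,T)=G_{h+1}(y-Ta,T).
\]
Translation in $y$ shows that $\|G^a\|_q=\|G_{h+1}\|_q$. For vectors $\xi$ and $x$, let $\xi\otimes x$ be the matrix $(\xi_ix_j)$. Its Euclidean norm is $|\xi||x|$, and $\xi\cdot Tx=\langle T,\xi\otimes x\rangle$. Hence
\[
 G^a(y,T)=w(T)\iint\widehat f(\xi)\,e(\xi\cdot y)\,
 e\big(-\langle T,\xi\otimes(a+x)\rangle\big)\,d\xi\,d\mu'_{h+1}(x).
\]
For the $\xi$ and $x$ that occur here,
\[
 |\xi\otimes(a+x)-\xi_0\otimes a|
 \le|\xi-\xi_0||a|+|\xi||x|\le4KN\eta^{h+1}.
\]
The factor $w$ enlarges the spectrum by at most $1\le Nr^I\le N\eta^{h+1}$. Thus, for each $y$, the function $G^a(y,\cdot)$ has spectrum within distance $5KN\eta^{h+1}$ of $-\xi_0\otimes a$.

Take independent copies $a_l,a_l'$ of $a$. Since $q=2k$,
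\[
 \|G_h\|_q^q=\E\iint\prod_{l=1}^kG^{a_l}\,\overline{G^{a_l'}}\,dT\,dy.
\]
By the location of the spectra, the integral in $T$ vanishes unless
$|\xi_0|\,|\sum_l(a_l-a_l')|\le10kKN\eta^{h+1}$. This inequality implies
\begin{equation}\label{eq:relation}
 \Big|\eta^{-h}\sum_{l=1}^k(a_l-a_l')\Big|\le20kK\eta.
\end{equation}
Apply Lemma~\ref{lem:flat} to $\eta^{-h}a=\sum_{i=1}^Lr^iZ_{hL+i}$. By the choice of $L$ and $r$, the probability of \eqref{eq:relation} is at most $2^LC_0^L\eta^m\le\eta^{m-\eps}$. On this event, H\"older's inequality bounds the modulus of the double integral by $\|G_{h+1}\|_q^q$. This proves \eqref{eq:step}.

Minkowski's inequality gives $\|G_H\|_q\le\|w\|_q\|f\|_q$. Since $\eta^H\le r^{I}/\eta$, iteration of \eqref{eq:step} finishes the proof.
\end{proof}

\subsection{The remaining digits}
\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Choose $r$ for which Proposition~\ref{prop:sparse} holds with parameters $K^{m+1}$ and $\eps/2$, and such that $K\le r^{-\eps/2}$. Put $q=2r^{-2}$.

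Write $\mu$ as in Definition~\ref{def:moran}. Let $I\ge0$ be the largest integer with $r^I\ge\rho$. For $1\le i\le I$, let $j_i$ be the first index with $\rho_{j_i}\le r^i$. Then $r^i/K<\rho_{j_i}\le r^i$. Since $r\le1/K$, the indices $j_i$ are distinct. Define $Z_i$ by $\rho_{j_i}X_{j_i}=r^iZ_i$. These vectors are $K^{m+1}$-spread.

Let $\mu'$ be the law of $\sum_{i\le I}r^iZ_i$, and let $\mu''$ be the law of the sum of all the other terms, including $Y$. Then $\mu=\mu'*\mu''$. The measure $\mu'$ has an atom of mass at least $K^{-I}\ge\rho^{\eps/2}$, so
\begin{equation}\label{eq:rest}
 (\mu'')^*(\rho)\le\rho^{-\eps/2}\mu^*(\rho).
\end{equation}
We have $N\ge r^{-I}$ and $r^I<\rho/r$. The function $G$ in Proposition~\ref{prop:sparse} therefore satisfies
\begin{equation}\label{eq:G}
 \|G\|_q^q\lesssim\rho^{m-\eps/2}\|f\|_q^q.
\end{equation}
It is a Schwartz function of $(y,T)$ with spectrum in a ball of radius $O(N)$ about the origin.

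Fix a dense sequence in $\R^m$, and let $y(T)$ be its first term at which $|f*T\mu|\ge\frac12\M_\mu f(T)$. This is a Borel function of $T$. For $T\in\Omega$, the identity $\mu=\mu'*\mu''$ and Jensen's inequality give
\[
 \M_\mu f(T)^q\le2^q\int|G(y(T)-Tx,T)|^q\,d\mu''(x).
\]
Let $\Theta$ be the image of $\mu''\times\nu$ under $(x,T)\mapsto(y(T)-Tx,T)$. Consider the preimage of a ball of radius $1/N$. On it, $T$ lies in a ball of radius $1/N$. For each such $T\in\Omega$, the point $x$ lies in a ball of radius $O(1/N)$, because $T^{-1}$ is bounded on $\Omega$. As $1/N\le\rho$, we get
\[
 \Theta^*(1/N)\lesssim\nu^*(1/N)\,(\mu'')^*(\rho).
\]
Lemma~\ref{lem:sampling} in dimension $m+m^2$ now yields
\[
 \int(\M_\mu f)^q\,d\nu\le2^q\int|G|^q\,d\Theta
 \lesssim N^{m+m^2}\nu^*(1/N)\,(\mu'')^*(\rho)\,\|G\|_q^q.
\]
Inserting \eqref{eq:rest} and \eqref{eq:G} gives \eqref{eq:maximal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

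We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mattila}: a Borel set of Hausdorff dimension greater than $\sigma$ has a compact subset carrying a probability measure $\nu$ with $\nu^*(r)\lesssim r^\sigma$.

\subsection{Averages over every translate}
Write $\mathcal A_Hg(x)$ for the mean of $g$ over $B(x,H)$. The next proposition says that no translate of a typical image $T\Lambda_k$ can distinguish a given function from its local means.

\begin{proposition}\label{prop:average}
Let $\Lambda\subset\Z^m$ be a digit set with exponent $\beta$, and let $0<\theta,\tau<1$. There is $\delta>0$ with the following property. For each large $k$, let $g_k:\R^m\to[0,1]$ be supported in $B(0,R_k^{1+\delta})$ and have Lipschitz constant at most $R_k^\delta$. Then, for all $T\in\GL$ outside a set of dimension at most $m^2-\beta+\tau$,
\begin{equation}\label{eq:average}
 \sup_{y\in\R^m}\Big|\frac1{Q_k}\sum_{v\in\Lambda_k}
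 \big(g_k-\mathcal A_{R_k^\theta}g_k\big)(y-Tv)\Big|\le R_k^{-\delta}
\end{equation}
for all sufficiently large $k$.
\end{proposition}
\begin{proof}
Let $K$ be given by Lemma~\ref{lem:digit}, and let $q$ be given by Theorem~\ref{thm:maximal} with $\eps=\tau/2$. Put
\[
 \delta=\frac{(1-\theta)\tau}{4(7m+3q)}.
\]
The set of $T$ for which \eqref{eq:average} fails infinitely often is Borel. By Frostman's lemma, it suffices to show that this set is null for every probability measure $\nu$ with compact support in $\GL$ and $\nu^*(r)\lesssim r^{m^2-\beta+\tau}$.

Fix a large $k$, and write
\[
 X=R_k,\qquad g(x)=g_k(Xx),\qquad u=g-\mathcal A_{X^{\theta-1}}g.
\]
The left-hand side of \eqref{eq:average} is $\M_{\mu_k}u(T)$. The function $u$ is bounded by $1$, is supported in $B(0,2X^\delta)$, and has Lipschitz constant at most $2X^{1+\delta}$. Choose powers of two $N_0\asymp X^{(1-\theta)/2}$ and $N_1\asymp X^{1+3\delta}$, and decompose
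\[
 u=P_{N_0}u+\sum_{N_0<N\le N_1}\Delta_Nu+(u-P_{N_1}u).
\]
The function $P_{N_0}g$ has Lipschitz constant $O(N_0)$, and $P_{N_0}$ commutes with local means. Hence
\[
 \|P_{N_0}u\|_\infty\lesssim N_0X^{\theta-1}\lesssim X^{-2\delta},\qquad
 \|u-P_{N_1}u\|_\infty\lesssim X^{1+\delta}/N_1\lesssim X^{-2\delta}.
\]

For $N_0<N\le N_1$, let $\rho$ be the smallest of the numbers $R_{k-n}/R_k$, $0\le n\le k$, that is at least $1/N$. If $N\le X$ then $N\rho\le b^*$, and otherwise $\rho=1/X$. In both cases $1\le N\rho\lesssim X^{3\delta}$. Also $\|\Delta_Nu\|_q^q\lesssim\|u\|_q^q\lesssim X^{m\delta}$. Lemma~\ref{lem:digit} and Theorem~\ref{thm:maximal} give
\[
 \begin{aligned}
 \int(\M_{\mu_k}\Delta_Nu)^q\,d\nu
 &\lesssim\rho^{-\tau/2}(N\rho)^{m+\beta}N^{-\tau}X^{m\delta}\\
 &\lesssim N_0^{-\tau/2}X^{7m\delta}\lesssim X^{-3q\delta}.
 \end{aligned}
\]
There are $O(\log X)$ values of $N$, so $\|\M_{\mu_k}u\|_{L^q(\nu)}\lesssim X^{-2\delta}$. By Chebyshev's inequality, \eqref{eq:average} fails on a set of $\nu$-measure $O(R_k^{-q\delta})$. Since $R_k\ge2^k$, the Borel--Cantelli lemma completes the proof.
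\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta<\theta'<1$. Let $\delta$ be given by Proposition~\ref{prop:average} for $\theta'$ and $\tau$, and put $\kappa=\delta/(2m+2)$. Define
\[
 g_k(x)=\sum_{\substack{a\in A\\ |a|\le R_k^{1+\delta}/2}}
 \max\big\{0,\,1-R_k^{2\kappa}|x-a|\big\}.
\]
For large $k$ the summands have disjoint supports, so $g_k$ satisfies the hypotheses of the proposition. Fix $T$ outside the resulting exceptional set. Constants below may depend on $T$.

Given $y$ with $|y|$ large, let $k$ be the largest integer with $\sqrt m\,\|T\|R_k\le|y|/2$. Put $X=R_k$ and $H=X^{\theta'}$. Then $X\asymp|y|$, and $|Tv|\le|y|/2$ for every $v\in\Lambda_k$. In particular, each point $z=y-Tv$ has $|z|\asymp X$.

The ball $B(z,H/2)$ contains $\gtrsim(H/X^\theta)^m$ disjoint balls of the form $B(x,|x|^\theta)$, with $|x|\asymp X$. By \eqref{eq:dense}, it contains $\gtrsim H^mX^{-\kappa}$ points of $A$. Each contributes a bump of integral $\asymp X^{-2m\kappa}$ inside $B(z,H)$. Therefore
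\[
 \mathcal A_Hg_k(y-Tv)\gtrsim X^{-(2m+1)\kappa}=X^{\kappa-\delta}
 \qquad(v\in\Lambda_k).
\]
For large $|y|$ this exceeds the error in \eqref{eq:average}. Hence $g_k(y-Tv)>0$ for some $v\in\Lambda_k$. There is then $a\in A$ with $|y-a-Tv|<X^{-2\kappa}\le|y|^{-\kappa}$, which proves \eqref{eq:conclusion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
The set $A\cup(-A)$ satisfies \eqref{eq:dense} for every $\kappa>0$. For large positive $y$, the number $a$ in \eqref{eq:conclusion} is positive and so belongs to $A$. The set in the corollary thus has dimension at most $1-\beta+\tau$ for every $\tau>0$.
\end{proof}

\section{Applications and sharpness}\label{sec:applications}

In this section $m=1$. We prove Corollary~\ref{cor:primes} and Theorem~\ref{thm:kakeya}, and then examine the hypotheses of Corollary~\ref{cor:gaps}.

\subsection{Primes and digit sets}
The only information about primes that we need is Huxley's theorem \cite{Huxley}: for fixed $7/12<\theta<1$, an interval $[x,x+h]$ with $x^\theta\le h\le x$ contains $(1+o(1))h/\log x$ primes as $x\to\infty$.

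\begin{theorem}\label{thm:primes}
Let $\Lambda\subset\Z$ be a digit set with exponent $\beta$. For all $t>0$ outside a set of dimension at most $1-\beta$, and every $C>2t$,
\[
 \#\{v\in\Lambda_k:\ n-\lfloor tv\rfloor\text{ is prime}\}
 =(1+o(1))\frac{Q_k}{\log n}
\]
as $k\to\infty$, uniformly for integers $n$ with $2tR_k\le n\le CR_k$.
\end{theorem}
\begin{proof}
The integer $n-\lfloor tv\rfloor$ is prime exactly when $n-tv$ belongs to $U=\bigcup_p(p-1,p]$. Fix $0<\tau<1$, and let $\delta$ be given by Proposition~\ref{prop:average} with $\theta=2/3$. Write $X=R_k$. Choose trapezoidal functions
\[
 0\le\chi^-\le\mathbf 1_{(-1,0]}\le\chi^+\le1
\]
with Lipschitz constant $X^\delta$ and integrals $1+O(X^{-\delta})$, and put
\[
 g_k^\pm(x)=\sum_{3\le p\le X^{1+\delta}/2}\chi^\pm(x-p).
\]
For large $k$ the summands have disjoint supports. Both sequences therefore satisfy \eqref{eq:average} for all $t$ outside a set of dimension at most $1-\beta+\tau$.

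The points $n-tv$, $v\in\Lambda_k$, lie in $[tX,CX]$. On this interval we have $g_k^-\le\mathbf 1_U\le g_k^+$ for large $k$, and Huxley's theorem gives
\[
 \mathcal A_{X^{2/3}}g_k^\pm=\frac{1+o(1)}{\log X}
\]
uniformly. Now \eqref{eq:average} with $y=n$ gives the asserted formula. The formula does not involve $\tau$, so we may let $\tau\downarrow0$.
\end{proof}

Every large integer $n$ satisfies $2tR_k\le n\le2tb^*R_k$ for some $k$, and this $k$ tends to infinity with $n$. Corollary~\ref{cor:primes} follows.

\subsection{Self-similar sets}
The approximation step in the next proof is that of Peres and Shmerkin \cite{PeSh}.

\begin{lemma}\label{lem:selfsimilar}
Let $F\subset\R$ be self-similar, $\beta=\hdim F$, and $0<\eps<\beta$. There are a probability measure $\mu$ on $F$ and an integer $q\ge2$ with the following property. Let $\nu$ be a probability measure with compact support in $\R\setminus\{0\}$ and $\nu^*(r)\lesssim r^\sigma$. Then
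\begin{equation}\label{eq:selfsimilar}
 \|\M_\mu f\|_{L^q(\nu)}\lesssim N^{\gamma/q}\|f\|_q,
 \qquad\gamma=1-\sigma-\beta+2\eps,
\end{equation}
for $N\ge1$ and Schwartz functions $f$ with spectrum in $\{N/2\le|\xi|\le2N\}$.
\end{lemma}
\begin{proof}
The lower box dimension of $F$ is at least $\beta$. For small $s>0$, the set $F$ therefore contains at least $s^{-\beta+\eps/2}$ points at mutual distance at least $3s$. For each of them, choose a composition $\varphi$ of the defining maps such that $\varphi(F)$ contains the point and $s\lesssim\diam\varphi(F)\le s$. The sets $\varphi(F)$ are disjoint.

Each $\varphi$ has $O(\log(1/s))$ factors, so its signed ratio takes one of $(\log(1/s))^{O(1)}$ values. If $s$ is small enough, at least $|\lambda|^{-\beta+\eps}$ of the maps share a ratio $\lambda$, with $|\lambda|\le1/2$. Write these maps as $x\mapsto\lambda x+d$, $d\in D$.

Let $\mu$ be the law of $\sum_{j\ge1}\lambda^{j-1}d_j$, where the $d_j$ are independent and uniform on $D$. It is supported on $F$. Disjointness of the first-level pieces gives $\mu^*(\rho)\lesssim\rho^{\beta-\eps}$. Moreover, there is a single $K$ for which $\mu$ is $K$-Moran at every scale $|\lambda|^n$, $n\ge0$. Apply Theorem~\ref{thm:maximal} at the smallest such scale that is at least $1/N$.
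\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
(1) Replacing $E$ by $-E$, we may assume that $E\supset y_t-tF$ for every $t\in S$. If $\hdim S=0$, the assertion is clear. Otherwise take $0<\sigma<\hdim S$ and a Frostman measure $\nu$ of exponent $\sigma$ on a compact subset of $S$. Let $\mu,q,\gamma$ be as in Lemma~\ref{lem:selfsimilar}. Note also that $\M_\mu P_1f\le\|P_1f\|_\infty\lesssim\|f\|_q$.

Suppose first that $\hdim S+\beta>1$. Choose $\sigma$ and $\eps$ so that $\gamma<0$. Applying \eqref{eq:selfsimilar} to the functions $\Delta_Nf$ and summing, we obtain
\begin{equation}\label{eq:bounded}
 \|\M_\mu f\|_{L^q(\nu)}\lesssim\|f\|_q
\end{equation}
for every Schwartz function $f$. Let $U\supset E$ be open, and take nonnegative $f_n\in C_c^\infty(\R)$ increasing to $\mathbf 1_U$. Then $\M_\mu f_n(t)$ increases to $1$ for every $t\in S$. By \eqref{eq:bounded} and monotone convergence, the measure of $U$ is bounded below independently of $U$. Thus $E$ has positive outer measure, and dimension one.

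Suppose next that $\hdim S+\beta\le1$, so that $\gamma>0$. The same summation gives
\[
 \|\M_\mu f\|_{L^q(\nu)}\lesssim2^{j\gamma/q}\|f\|_q
\]
when $f$ has spectrum in $[-2^j,2^j]$. Assume that $\hdim E<s<1-\gamma$. For every $j_0$, we can cover $E$ by families $\mathcal I_j$, $j\ge j_0$, where $\mathcal I_j$ consists of at most $2^{js}$ dyadic intervals of length $2^{-j}$. Take a nonnegative Schwartz function $\chi$ with spectrum in $[-1,1]$ and $\chi\ge1$ on $[-1,1]$. Writing $c_I$ for the centre of $I$, put
\[
 f_j(x)=\sum_{I\in\mathcal I_j}\chi\big(2^j(x-c_I)\big).
\]
Then $\|f_j\|_\infty\lesssim1$ and $\|f_j\|_1\lesssim2^{j(s-1)}$. Since $\sum_jf_j\ge1$ on $E$, we have $\sum_j\M_\mu f_j\ge1$ on $S$. Consequently
\[
 1\le\sum_{j\ge j_0}\|\M_\mu f_j\|_{L^q(\nu)}
 \lesssim\sum_{j\ge j_0}2^{j(\gamma+s-1)/q},
\]
which is impossible for large $j_0$. Hence $\hdim E\ge1-\gamma=\sigma+\beta-2\eps$. Let $\sigma\uparrow\hdim S$ and $\eps\downarrow0$.

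(2) We may assume $\tau<\beta$. Take $\mu$ and $q$ from Lemma~\ref{lem:selfsimilar} with $\eps=\tau/4$, and put $\delta=\tau/(4q)$. Let $\omega$ be a probability measure on a compact subset of $A$ with $\omega^*(r)\lesssim r^{1-\delta}$. Then $\|\Delta_N\omega\|_\infty\lesssim N^\delta$ and $\|\Delta_N\omega\|_1\lesssim1$, so $\|\Delta_N\omega\|_q\lesssim N^\delta$. Consider the Borel set
\[
 \mathcal E=\Big\{t\ne0:\ \sum_{N\ge2}\M_\mu\Delta_N\omega(t)=\infty\Big\}.
\]
If $\nu$ is as in the lemma with $\sigma=1-\beta+\tau$, then $\gamma=-\tau/2$, and \eqref{eq:selfsimilar} gives
\[
 \|\M_\mu\Delta_N\omega\|_{L^q(\nu)}\lesssim N^{-\delta}.
\]
This is summable over powers of two, so $\nu(\mathcal E)=0$. By Frostman's lemma, $\hdim\mathcal E\le1-\beta+\tau$.

For $t\notin\mathcal E\cup\{0\}$, the functions $P_N(\omega*t\mu)$ converge uniformly. The probability measure $\omega*t\mu$ therefore has a continuous density. Its support lies in $A+tF$ and contains an interval. If $\hdim A=1$, this applies for every $\tau>0$.
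\end{proof}

\subsection{Sharpness}
The first example shows that $1-\beta$ cannot be replaced by a smaller number in Corollary~\ref{cor:gaps}.

\begin{example}\label{ex:sharp}
Let $\Lambda$ consist of the nonnegative integers whose base-$b$ digits lie in $D$, where $0\in D$ and $2\le\#D<b$. Put $\beta=\log\#D/\log b$, and let $d\ge1$ be a missing digit. For $0<\sigma<1-\beta$, choose a self-similar set $S\subset[1,1+1/(4d)]$ of dimension $\sigma$ with disjoint first-level pieces. Put $y_k=(d+\frac12)b^k$. Form $A$ by removing from $\N$ every integer within distance $1$ of a point
\[
 y_k-tv,\qquad k\ge1,\quad t\in S,\quad v\in\Lambda,\quad v<db^k.
\]
For fixed $k$ these points lie in $[b^k/4,y_k]$. There are $O(b^{k\beta})$ choices of $v$, and each set $vS$ is covered by $O(b^{k\sigma})$ unit intervals. Only $O(x^{\sigma+\beta})$ integers up to $x$ are therefore removed, and $A$ satisfies the hypothesis of Corollary~\ref{cor:gaps} for any $\theta\in(\sigma+\beta,1)$.

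The set $\Lambda$ misses $[db^k,(d+1)b^k)$. If $t\in S$, $a\in\N$, $v\in\Lambda$ and $|y_k-a-tv|<1$, it follows that $v<db^k$, so $a$ was removed. Hence $\dist(y_k,A+t\Lambda)\ge1$ for all $k$ and all $t\in S$. The exceptional set has dimension at least $\sigma$.
\end{example}

The second example shows that the digit structure cannot be replaced by a condition on size. Both sets in it have positive lower density, so they satisfy the counting hypotheses of \cite[Section 5.4]{LX} with exponent one.

\begin{example}\label{ex:dense}
For $k\ge2$, let $y_k=2^{4^k}$ and $L_k=y_k^{1/4}$. Write $\|\cdot\|$ for the distance to the nearest integer. Form $A$ by removing from $\N$, for each $k$,
\begin{itemize}
\item all $a$ with $|a-y_k|\le3y_k^{1/2}$;
\item all $a\in[y_k/4,y_k)$ with $\|L_k\log(y_k-a)\|>1/10$.
\end{itemize}
Form $A'$ by removing from $\N$, for each $k$,
\begin{itemize}
\item all $v\in[y_k/4,2y_k]$;
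\item all $v\in[y_k^{1/2},y_k]$ with $\|L_k\log v\|>1/10$.
\end{itemize}
On $[y_k^{1/2},y_k]$, the function $L_k\log v$ increases by one over intervals whose lengths lie between constant multiples of $y_k^{1/4}$ and $y_k^{3/4}$. Thus the logarithmic conditions retain about a fifth of the integers in each such interval. It follows that $A'$ has positive lower density and that $\#(A\cap[x,x+x^{9/10}])\gtrsim x^{9/10}$ for large $x$.

Suppose that $1\le t\le2$ and $|y_k-a-tv|\le1$, with $a\in A$ and $v\in A'$. Then $v<y_k/4$, so $y_k/4\le a\le y_k+1$. Hence $y_k-a>3y_k^{1/2}$ and $v\ge y_k^{1/2}$. Taking logarithms in $y_k-a=tv+O(1)$ gives
\[
 \|L_k\log t\|\le\tfrac15+O(y_k^{-1/4}).
\]
The $L_k$ are distinct integers. By Weyl's theorem, $L_k\log t$ is equidistributed modulo one for almost every $t$. For almost every $t\in[1,2]$, we conclude that $\dist(y_k,A+tA')\ge1$ for infinitely many $k$.
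\end{example}

\begin{thebibliography}{99}
\bibitem{BT} M.~T. Barlow and S.~J. Taylor, \emph{Defining fractal subsets of $\Z^d$}, Proc. London Math. Soc. (3) \textbf{64} (1992), 125--152.
\bibitem{DS} L.~Daw and S.~Seuret, \emph{Potential method and projection theorems for macroscopic Hausdorff dimension}, Adv. Math. \textbf{417} (2023).
\bibitem{Erdos} P.~Erd\H{o}s, \emph{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. \textbf{62} (1940), 180--186.
\bibitem{Falconer} K.~J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika \textbf{29} (1982), 109--115.
\bibitem{Glasscock} D.~Glasscock, \emph{Marstrand-type theorems for the counting and mass dimensions in $\Z^d$}, Combin. Probab. Comput. \textbf{25} (2016), 700--743.
\bibitem{Hochman} M.~Hochman, \emph{Some problems on the boundary of fractal geometry and additive combinatorics}, arXiv:1608.02711.
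\bibitem{Huxley} M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.
\bibitem{Kaufman} R.~Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. \textbf{26} (1984), 217--222.
\bibitem{Keleti} T.~Keleti, \emph{Small union with large set of centers}, arXiv:1701.02762.
\bibitem{Laba} I.~{\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures}, Ann. Fenn. Math. \textbf{46} (2021), 163--186.
\bibitem{LP} I.~{\L}aba and M.~Pramanik, \emph{Maximal operators and differentiation theorems for sparse sets}, Duke Math. J. \textbf{158} (2011), 347--411.
\bibitem{LX} J.~Li and L.~Xi, \emph{Projection theorems for macroscopic intermediate dimensions}, arXiv preprint, October 2026.
\bibitem{LM} Y.~Lima and C.~G. Moreira, \emph{A Marstrand theorem for subsets of integers}, Combin. Probab. Comput. \textbf{23} (2014), 116--134.
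\bibitem{Marstrand} J.~M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.
\bibitem{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{Maynard} J.~Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.
\bibitem{MY} C.~G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. (2) \textbf{154} (2001), 45--96.
\bibitem{PS} Y.~Peres and W.~Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.
\bibitem{PeSh} Y.~Peres and P.~Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.
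\bibitem{PrS} M.~Pramanik and A.~Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.
\bibitem{RW} K.~Ren and H.~Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.
\bibitem{Shmerkin} P.~Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.
\bibitem{Wolff} T.~Wolff, \emph{A Kakeya-type problem for circles}, Amer. J. Math. \textbf{119} (1997), 985--1026.
\end{thebibliography}

\end{document}
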